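\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\title{Local Statistics of Realizable Vertex Models\\ via Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Z.~Li's integral formulas for the free energy and
the local statistics of realizable vertex models on the hexagonal lattice.
By parity, the probability of a local configuration is a linear
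combination of first derivatives of a dimer free energy, and these
derivatives converge by convexity. Critical and non-critical weights are
treated together. The only estimate needed is a bound on the inverse
Kasteleyn matrix. For period $1\times1$ it follows from a sum of two
squares, and an appendix proves it for every period.
\end{abstract}

\section{Introduction}

In a \textbf{vertex model}, an edge subset of a graph is weighted by a
product of local factors, one for each vertex. A model on the hexagonal
lattice $G$ is \textbf{realizable} when a change of basis on the edges
turns it into a dimer model. This \textbf{holographic reduction} was
invented by Valiant \cite{val}. Li \cite{li} allowed the basis to vary
with the edge, and used dimers on the \textbf{Fisher graph} to find the
free energy and the law of the configuration at a vertex, in the limit of
large tori.

Li's proof has three parts. Fixing the configuration at a vertex is
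translated into dimers by splitting the signatures of the three neighbors
and choosing new bases for each of eight resulting terms. A case analysis
shows that the \textbf{characteristic polynomial} has at most one zero on
the unit torus, a real node; see \cite{gl1,ksw} for later computations of
this kind. Finally, when the node is present, one of the four toroidal
Kasteleyn matrices is singular. Convergence of the probabilities is then
imported from Boutillier and de Tili\`ere \cite{bt}, whose argument has to
control the minors of that singular matrix.

We replace the first part by a parity count, and the second by one
identity, a variant of a square completed in \cite[Theorem 4.4]{li}. The
third part disappears. Only the probabilities of single dimers are needed,
and they are derivatives of convex functions whose limit is the free
energy. Thus we never invert a toroidal Kasteleyn matrix or estimate its
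minors, and we never need the signs in Kasteleyn's formula. Convergence of
derivatives of convex functions is a standard tool of statistical
mechanics, often called Griffiths' lemma \cite{gr}. The Riemann sums for
the free energy follow \cite{ckp,kos}, and the remark that the cofactors
vanish at a real zero is from \cite{bt}.

We prove the following two theorems, which are Theorems 1.1 and 1.2 of
\cite{li}. In both, the vertex model is periodic, and is realizable on a
Fisher graph with positive periodic edge weights (Definition
\ref{def:real}). On the torus $G_n=G/n\Z^2$, its partition function is
$S(G_n)$ and its probability measure is $\lambda_n$. We write $K(z,w)$ for
the Fourier transform of the Kasteleyn matrix, $P=\det K(z,w)$, and
$\T^2=\{|z|=|w|=1\}$.

\begin{theorem}\label{thm:free}
The free energy exists and equals
\[
F:=\lim_{n\to\infty}\frac1{n^2}\log S(G_n)
=\frac1{8\pi^2}\iint_{\T^2}\log P(z,w)\,\frac{dz}{iz}\frac{dw}{iw}.
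\]
\end{theorem}

\begin{theorem}\label{thm:local}
For every local configuration $c$ at a vertex $v$,
\[
\lim_{n\to\infty}\lambda_n(c,v)
=\sum_d w_d\,\bigl|\Pf (K_\infty^{-1})_{V(d)}\bigr|.
\]
Here $d$ runs over the four local dimer configurations at the triangle of
$v$, $V(d)$ is the set of vertices covered by $d$, and $w_d$ is the weight
\eqref{eq:wd} of $d$ when $c$ is imposed at $v$. The entries of
$K_\infty^{-1}$ are the absolutely convergent integrals
\[
K_\infty^{-1}\bigl((u,x_1,y_1),(u',x_2,y_2)\bigr)
=\frac1{4\pi^2}\iint_{\T^2}z^{x_1-x_2}w^{y_1-y_2}
\frac{(\adj K(z,w))_{u,u'}}{P(z,w)}\,\frac{dz}{iz}\frac{dw}{iw},
\]
where $\adj$ denotes the transposed matrix of cofactors.
\end{theorem}

The assumption in \cite{li} that the base change matrices have no zero
entries is not needed. The proofs in \cite{li} are given for period
$1\times1$, and for that period Sections 2--6 are a complete proof whose
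only outside input is Kasteleyn's formula. The statement of Theorem 1.2 in
\cite{li} does not restrict the period, so the appendix proves our one
estimate, Proposition \ref{prop:bound}, for all periods. The location of
the zeros of $P$ was previously determined for ferromagnetic Ising weights
\cite{li2,cd} and for period $k\times1$ \cite[Proposition 10.3]{gl2}; see
\cite{ksw} for a conjecture on general non-bipartite graphs. We have not
found the case of arbitrary positive periodic weights in the literature.

\section{Background}

\subsection{Vertex Models}

Color the vertices of $G$ black and white, so that neighbors have
different colors, and number the three edges at each vertex clockwise. A
\textbf{local configuration} is then a word in $\{0,1\}^3$, and the
\textbf{signature} at $v$ is a vector $r_v$ of nonnegative weights indexed
by these words. The signatures are invariant under a lattice of
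translations of $G$, which we identify with $\Z^2$. Period $1\times1$
means that a fundamental domain has two vertices.

For an edge subset $X$ of $G_n$, let $X_v$ be its local configuration at
$v$. Then
\[
S(G_n)=\sum_X\prod_v r_v(X_v),\qquad
\lambda_n(X)=\frac1{S(G_n)}\prod_v r_v(X_v),
\]
and $\lambda_n(c,v)$ is the probability that $X_v=c$.

\subsection{Perfect Matchings}

The Fisher graph $M$ has a triangle in place of each vertex of $G$. The
edges of $G$ become \textbf{connecting edges} of weight $1$, and the sides
of the triangles carry positive periodic weights. Let $Z_n$ and $\mu_n$ be
the partition function and the Boltzmann measure of the dimer covers of
$M_n=M/n\Z^2$.

Call the corners of the triangle of $v$ by the numbers $1,2,3$ of their
connecting edges, and let $1',2',3'$ be the other ends of these edges. The
triangle can be covered in four ways: by $\{11',22',33'\}$, or by one
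connecting edge and the opposite side. We name these \textbf{local dimer
configurations} $d=111,100,010,001$, according to the connecting edges
used. Let $m_v(d)$ be the weight of $d$. Thus $m_v(111)=1$, $m_v(100)$ is
the weight of the side $23$, and so on. Put $m_v=0$ on the words with an
even number of ones. Recording the connecting edges of a dimer cover gives
\begin{equation}\label{eq:Z}
Z_n=\sum_{Y\subset E(G_n)}\prod_v m_v(Y_v).
\end{equation}

Orient each triangle clockwise, and each connecting edge from white to
black. Every face then has three clockwise edges, so the orientation is
clockwise-odd. The \textbf{Kasteleyn matrix} $K$ is skew-symmetric, and
$K_{uu'}$ is the weight of $uu'$ when $u\to u'$. Fix a fundamental domain
made of whole triangles, with $N$ vertices; $N$ is even. For
$k=(\theta,\phi)\in(\R/2\pi\Z)^2$ and $(z,w)=(e^{i\theta},e^{i\phi})$,
define the $N\times N$ matrix
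\[
K(k)_{uu'}=K(z,w)_{uu'}=\sum_{x\in\Z^2}K_{u,u'+x}\,e^{ik\cdot x}.
\]
It is anti-Hermitian, so $P(k)=\det K(k)$ is real. At the four
\textbf{real points} $k\in\{0,\pi\}^2$ it is real and skew-symmetric. We
write $\int dk$ for the average over the torus.

For $\sigma\in\{\pm1\}^2$, let $K_n^\sigma$ be the Kasteleyn matrix of
$M_n$ with the entries across the two seams of the torus multiplied by
$\sigma_1$ and $\sigma_2$. Each $\Pf K_n^\sigma$ is a signed sum of the
weights of all dimer covers. Kasteleyn's formula \cite{ka,te,cr} states
that $Z_n=\frac12\sum_\sigma\pm\Pf K_n^\sigma$ for suitable signs. The
Fourier transform splits $K_n^\sigma$ into blocks $K(z,w)$, and therefore
\begin{equation}\label{eq:kast}
\max_\sigma\Pi_n^\sigma\le Z_n^2\le4\max_\sigma\Pi_n^\sigma,\qquad
\Pi_n^\sigma:=\det K_n^\sigma
=\prod_{z^n=\sigma_1,\ w^n=\sigma_2}P(z,w).
\end{equation}

One determinant will be used twice. Let $[\alpha]$ be the skew-symmetric
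$3\times3$ matrix with entries $\alpha_1,\alpha_2,\alpha_3$ in positions
$23,31,12$. Then $\det[\alpha]=0$ and $\adj[\alpha]=\alpha\alpha^t$. For an
invertible diagonal matrix $\Lambda$, put
$U=[\alpha]\Lambda^{-1}[\beta]\Lambda$. Since
$\det(I+U)=1+\tr U+\tr\adj U+\det U$,
\begin{equation}\label{eq:det}
\det\begin{pmatrix}[\alpha]&-\Lambda^{-1}\\ \Lambda&[\beta]\end{pmatrix}
=\det(I+U)=1+\tr U+(\alpha^t\Lambda^{-1}\beta)(\alpha^t\Lambda\beta).
\end{equation}
For $\Lambda=I$ this equals $(1-\alpha\cdot\beta)^2$.

\section{Holographic Reduction}

\begin{definition}\label{def:real}
The vertex model is \textbf{realizable on $M$} if there is a periodic
family of invertible complex $2\times2$ matrices $T_{v,e}$, one for each
vertex $v$ and incident edge $e$, such that $T_{u,e}^tT_{v,e}=I$ for
$e=uv$, and
\begin{equation}\label{eq:real}
r_v=(T_{v,e_1}\otimes T_{v,e_2}\otimes T_{v,e_3})\,m_v
\end{equation}
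at each vertex $v$, with incident edges $e_1,e_2,e_3$.
\end{definition}

As in \cite{li}, we have normalized $m_v(111)=1$. Rescaling the signatures
adds a constant to $F$ and leaves $\lambda_n$ unchanged. The next lemma is
Valiant's identity.

\begin{lemma}\label{lem:holant}
Any vectors $r_v,m_v\in\mathbb{C}^8$, $v\in V(G_n)$, related by
\eqref{eq:real} satisfy
\[
\sum_X\prod_v r_v(X_v)=\sum_Y\prod_v m_v(Y_v).
\]
In particular $S(G_n)=Z_n$.
\end{lemma}

\begin{proof}
Insert \eqref{eq:real} on the left. This introduces an index
$y_{v,e}\in\{0,1\}$ for each half-edge. Summing over the state of $e=uv$ in
$X$ gives the $(y_{u,e},y_{v,e})$ entry of $T_{u,e}^tT_{v,e}=I$. So the two
indices on each edge agree, and they define $Y$. The last claim follows
from \eqref{eq:Z}.
\end{proof}

\section{Characteristic Polynomial}

\begin{proposition}\label{prop:bound}
For any positive periodic weights on $M$, there are a real point $k_0$ and
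a constant $C$ such that, for all $k\ne k_0$,
\[
P(k)>0\qquad\text{and}\qquad\|K(k)^{-1}\|\le\frac{C}{|k-k_0|}.
\]
\end{proposition}

\begin{proof}[Proof for period $1\times1$]
Let $\alpha,\beta$ list the side weights of the two triangles, and put
$(a,b,c)=(\alpha_1\beta_1,\alpha_2\beta_2,\alpha_3\beta_3)$. In suitable
coordinates on $\Z^2$, $K(z,w)$ is the matrix in \eqref{eq:det} with
$\Lambda=\mathrm{diag}(1,z,w)$. Hence
\[
P=1+|a+bz+cw|^2-2\re(cz+bw+az\bar w)=\rho+|1-cz|^2+2\re(\bar wq),
\]
where $\rho=|a+bz|^2$ and $q=(ac-b)+(bc-a)z$. Expanding in powers of
$\cos\theta$ gives $\rho\,|1-cz|^2-|q|^2=4abc\sin^2\theta$, and so
\begin{equation}\label{eq:sos}
\rho P=|\rho+\bar wq|^2+4abc\sin^2\theta.
\end{equation}
Thus $P\ge4abc\,(a+b)^{-2}\sin^2\theta$ where $\rho>0$, and everywhere by
continuity. The symmetry $(b,z)\leftrightarrow(c,w)$ gives
$P\ge4abc\,(a+c)^{-2}\sin^2\phi$.

At the real points, $P$ is the square of one of the numbers
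\[
a+b+c-1,\qquad a+b-c+1,\qquad a-b+c+1,\qquad -a+b+c+1.
\]
Any two of them have positive sum, so $P$ has at most one zero. If it has
none, any real $k_0$ will do. If $k_0$ is the zero, then
$P(k)\ge\varepsilon|k-k_0|^2$ for some $\varepsilon>0$. The singular
skew-symmetric matrix $K(k_0)$ has even order, so its corank is at least
$2$ and $\adj K(k_0)=0$. Hence $\adj K(k)=O(|k-k_0|)$, and we divide by
$P$.
\end{proof}

Other periods are treated in the appendix. Nothing else in the paper
depends on the period.

By the proposition, $K(k)^{-1}$ is integrable. So is $\log P$, because
$P\ge\|K(k)^{-1}\|^{-N}$. Write $R=K_\infty^{-1}$, that is,
\[
R_{u+x,u'+y}=\int e^{ik\cdot(x-y)}\,(K(k)^{-1})_{uu'}\,dk.
\]
Then $KR=I$. Also $R$ is real and skew-symmetric, since
$K(-k)=\overline{K(k)}=-K(k)^t$.

\section{Local Statistics}

Fix a vertex $v$ and a local configuration $c=c_1c_2c_3$. For
$d\in\{0,1\}^3$, define
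\begin{equation}\label{eq:wd}
w_d=r_v(c)\prod_{i=1}^3\bigl(T_{v,e_i}^{-1}\bigr)_{d_ic_i}.
\end{equation}
These are the weights $w_{ijk}$ of the modified triangle in
\cite[Section 5.1]{li}. They need not be positive.

\begin{lemma}\label{lem:parity}
We have $\lambda_n(c,v)=\sum_d w_d\,\mu_n(d)/m_v(d)$, the sum being over
the four local dimer configurations at $v$.
\end{lemma}

\begin{proof}
Set all entries of $r_v$ except $r_v(c)$ to zero, at the single vertex $v$
of $G_n$. By \eqref{eq:real}, this replaces $m_v$ by the vector $(w_d)$.
Lemma \ref{lem:holant} gives
\[
Z_n\,\lambda_n(c,v)=\sum_Y w_{Y_v}\prod_{u\ne v}m_u(Y_u).
\]
In a nonzero term, $Y$ has odd degree at every $u\ne v$. Since $G_n$ has an
even number of vertices, $Y$ has odd degree at $v$ too. The terms with
$Y_v=d$ add up to $w_dZ_n\mu_n(d)/m_v(d)$.
\end{proof}

The Pfaffians in Theorem \ref{thm:local} reduce to single entries of $R$.
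For a side $ij$ of a triangle, put $p_{ij}=K_{ij}R_{ji}=p_{ji}$.

\begin{lemma}\label{lem:pf}
We have $m_v(100)\,|\Pf R_{V(100)}|=|p_{23}|$, and likewise for $010$ and
$001$. Moreover $|\Pf R_{V(111)}|=|1-p_{23}-p_{31}-p_{12}|$.
\end{lemma}

\begin{proof}
Suppose that $d$ contains $ii'$. Row $i$ of $K$ is then supported in
$V(d)$, and $K_{ii'}=\pm1$. In $R_{V(d)}$, replace row $i'$ by the
combination of rows with coefficients $K_{i\,\cdot}$, and do the same for
the columns. The matrix stays skew-symmetric and keeps its determinant.

For $d=100$, the relation $KR=I$ shows that row $1'$ becomes the unit
vector at $1$. So the determinant is $R_{23}^2$.

For $d=111$, do this for $i=1,2,3$. Since $KR=I$ and $KRK^t=-K$, we obtain
the matrix in \eqref{eq:det} with $\Lambda=I$,
$\alpha=(R_{23},R_{31},R_{12})$ and $\beta=-(K_{23},K_{31},K_{12})$. Its
determinant is $(1-p_{23}-p_{31}-p_{12})^2$.
\end{proof}

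\section{Asymptotic Behavior}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Since $S(G_n)=Z_n$, it suffices to prove, for all positive periodic weights
on $M$, that
\begin{equation}\label{eq:dimerfree}
\lim_{n\to\infty}\frac1{n^2}\log Z_n=\frac12\int\log P\,dk.
\end{equation}
We use \eqref{eq:kast}. For each $\sigma$ and $\varepsilon>0$, the quantity
$n^{-2}\log\Pi_n^\sigma$ is at most a Riemann sum of the continuous
function $\log(P+\varepsilon)$. Letting $n\to\infty$ and then
$\varepsilon\to0$ gives the upper bound.

For the lower bound, take the grid $k_0+\frac{2\pi}n(\Z+\frac12)^2$, which
is one of the four grids in \eqref{eq:kast}. If $k$ lies in the square of
side $2\pi/n$ centered at a grid point $g$, then $|k-k_0|\le2|g-k_0|$. By
Proposition \ref{prop:bound},
\[
N\log\frac{|k-k_0|}{2C}\le\log P(g)\le\log\max P.
\]
By dominated convergence, the Riemann sums of $\log P$ on this grid tend to
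$\int\log P\,dk$.
\end{proof}

\begin{lemma}\label{lem:edge}
For every side $ij$ of a triangle, $\mu_n(ij)\to p_{ij}$.
\end{lemma}

\begin{proof}
Multiply the weights of $ij$ and of all its translates by $e^s=1+t$. Let
$f_n(s)=n^{-2}\log Z_n$ for the new weights. The function $f_n$ is convex,
and $f_n'(0)=\mu_n(ij)$ by translation invariance. Hence
\begin{equation}\label{eq:convex}
s\,\mu_n(ij)\le f_n(s)-f_n(0)\qquad(s\in\R).
\end{equation}
The matrix $K(k)$ becomes $K(k)+tE$, where $E$ keeps only the entries
$K_{ij}$ and $K_{ji}$. Put $B=K(k)^{-1}E$. Then $\|B\|$ is integrable and
$\frac12\int\tr B\,dk=p_{ij}$. By \eqref{eq:dimerfree}, the right side of
\eqref{eq:convex} tends to $\frac12\int\log|\det(I+tB)|\,dk$.

Since $|\det(I+tB)|\le(1+|t|\,\|B\|)^N$, the function
\[
\frac{\log|\det(I+tB)|-t\re\tr B}{|t|}
\]
is at most $2N\|B\|$. As $t\to0$, it tends to $0$ for every $k\ne k_0$. By
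Fatou's lemma, the upper limit of its integral is at most $0$. Every limit
point $p$ of $\mu_n(ij)$ therefore satisfies $sp\le sp_{ij}+o(|s|)$ as
$s\to0$. Using both signs of $s$, we get $p=p_{ij}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
The configuration $100$ occurs exactly when the side $23$ is occupied. So
$\mu_n(100)\to p_{23}$, and likewise for $010$ and $001$. Consequently
$\mu_n(111)\to1-p_{23}-p_{31}-p_{12}$. These four limits are nonnegative,
so Lemma \ref{lem:pf} gives
$\mu_n(d)/m_v(d)\to|\Pf R_{V(d)}|$ for each $d$. Now apply Lemma
\ref{lem:parity}.
\end{proof}

\appendix
\section{Arbitrary Period}

We prove Proposition \ref{prop:bound} in general. We use first-order
perturbation theory for Hermitian matrices \cite[Chapter II]{kato} and the
following theorem of Finsler and Calabi \cite{ca}: \emph{if two real
quadratic forms on $\R^m$, $m\ge3$, have no common zero other than the
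origin, then some linear combination of them is positive definite.}

Let $\varphi$ be a real solution of $K\varphi=0$ on $M$. The
\textbf{flow} $j(u,u')=K_{uu'}\varphi_u\varphi_{u'}$ is antisymmetric and
has no divergence. So there is a \textbf{height function} $H$ on the faces
that increases by $j(u,u')$ from the right of the directed edge $uu'$ to
its left. This is an analogue of Smirnov's primitive of the square of a
fermion \cite{sm}, whose maximum principle is known for ferromagnetic Ising
models \cite{ch}. We need it for all positive weights.

\begin{lemma}\label{lem:max}
If $H$ attains its supremum, then $\varphi=0$.
\end{lemma}

\begin{proof}
Multiply $K$ on both sides by a positive diagonal matrix, and divide
$\varphi$ by it, so that all sides of triangles have weight $1$. This
preserves $j$. The three dodecagons around a triangle are higher than the
triangle by $\varphi_1\varphi_2$, $\varphi_2\varphi_3$ and
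$\varphi_3\varphi_1$. One of these numbers is nonnegative, so the maximum
is attained at a dodecagon $D$.

Relabel each of the six triangles at $D$ clockwise, so that the side $12$
borders $D$. Maximality gives
\begin{equation}\label{eq:signs}
\varphi_1(\varphi_2-\varphi_3)\ge0,\qquad
\varphi_2(\varphi_1-\varphi_3)\ge0.
\end{equation}
Put $X=\varphi_1+\varphi_2-\varphi_3$. Corner $2$ is joined to corner $1$
of the next triangle around $D$. Mark the values on that triangle with
tildes, and let $\kappa$ be the entry of $K$ from the former corner to the
latter. At these two corners, $K\varphi=0$ reads
$\varphi_1-\varphi_3=\kappa\tilde\varphi_1$ and
$\tilde\varphi_2-\tilde\varphi_3=\kappa\varphi_2$. Hence
\[
X=\varphi_2+(\varphi_1-\varphi_3),\qquad
\kappa\tilde X=\kappa^2\varphi_2+(\varphi_1-\varphi_3).
\]
By \eqref{eq:signs}, $X$ and $\kappa\tilde X$ have the same sign in
$\{-,0,+\}$. Exactly three of the six numbers $\kappa$ around $D$ are
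negative, so $X=0$ on all six triangles. Then \eqref{eq:signs} forces
$\varphi=0$ on them. Thus $H$ is maximal at the six neighboring dodecagons
too, and the argument spreads to all of $M$.
\end{proof}

Let $A(k)=-iK(k)$, a Hermitian matrix. A vector $f\in\ker A(k)$ extends by
$f_{u+x}=e^{ik\cdot x}f_u$ to a solution of $Kf=0$, called a \textbf{Bloch
solution}. Let $W$ be the real span of the real and imaginary parts of
finitely many Bloch solutions. It is finite-dimensional and translation
invariant. For $\varphi\in W$, let $\bar j$ be the mean of $j$ over
translations, and define the \textbf{flux}
\[
J(\varphi)=\sum_{u,u'}\sum_{x\in\Z^2}\bar j(u,u'+x)\,x\ \in\R^2,
\]
with $u,u'$ in the fundamental domain. This is twice the homology class of
$\bar j$ on the torus, and its two components are quadratic forms on $W$.
For a Bloch solution, the definitions give
\begin{equation}\label{eq:flux}
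J(\re f)+J(\im f)=f^*\,\nabla A(k)\,f.
\end{equation}

\begin{lemma}\label{lem:flux}
If $\varphi\in W$ and $\varphi\ne0$, then $J(\varphi)\ne0$.
\end{lemma}

\begin{proof}
Suppose that $J(\varphi)=0$. The flow $j$ is a finite sum of
divergence-free flows $j_\chi$, on which translations act by distinct
unitary characters $\chi$. Let $H_\chi$ be their height functions. The flow
$j_1=\bar j$ has zero homology class, so $H_1$ is periodic. For
$\chi\ne1$, the difference $h(x)=H_\chi(D+x)-\chi(x)H_\chi(D)$ does not
depend on the face $D$. Translations commute, so
$(\chi(x)-1)h(y)=(\chi(y)-1)h(x)$. Thus $h=\gamma(\chi-1)$ for a constant
$\gamma$, and $|H_\chi+\gamma|$ is periodic. It follows that $H$ is
bounded.

Choose a face $D$ and translations $x_m$ with $H(D+x_m)\to\sup H$. The
functions $\varphi(\cdot+x_m)\in W$ have the same supremum norm, so a
subsequence converges to a nonzero solution. The height function of this
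solution is maximal at $D$, contrary to Lemma \ref{lem:max}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bound}]
First we bound $A(k)^{-1}$. We may assume that $A$ is singular at some
point $k_0$. Consider the compact set
\[
\Sigma=\{f^*\,\nabla A(k)\,f:\ k\in(\R/2\pi\Z)^2,\ A(k)f=0,\ |f|=1\}
\subset\R^2.
\]
Its convex hull contains $0$. Otherwise some $\xi\in\Z^2$ has positive
scalar product with all of $\Sigma$. Along the loop $k_0+s\xi$,
$s\in\R/2\pi\Z$, every eigenvalue of $A$ then has positive derivative
wherever it vanishes. So the number of positive eigenvalues never
decreases, and it increases at $s=0$. This is impossible on a loop.

By \eqref{eq:flux}, there are therefore nonzero Bloch solutions
$f_1,\dots,f_l$ with $\sum_i(J(\re f_i)+J(\im f_i))=0$. If $W$ contains
their real and imaginary parts, then
\begin{equation}\label{eq:nodef}
\text{no form $\xi\cdot J$, $\xi\in\R^2$, is definite on $W$.}
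\end{equation}
Lemma \ref{lem:flux} and the Finsler--Calabi theorem now give
$\dim W\le2$. Since we are free to enlarge $W$, we may take it to contain
the real and imaginary parts of all Bloch solutions.

Suppose that $f\ne0$ is a Bloch solution at a non-real point. Then $\re f$
and $\im f$ are independent, so $W=\{\re(\zeta f):\zeta\in\mathbb{C}\}$.
The products $f_uf_{u'}$ have mean zero over translations, so
$J(\re(\zeta f))=|\zeta|^2J(\re f)$. By Lemma \ref{lem:flux}, this
contradicts \eqref{eq:nodef}. Hence $A$ is singular only at real points,
where its kernel has even dimension. So $k_0$ is real, it is the only
singular point, and $W$ is the real kernel of $K(k_0)$, of dimension $2$.

For $\xi\ne0$, the form $\xi\cdot J$ is nondegenerate on $W$. If not, it is
semidefinite, because $\dim W=2$. Take $\eta$ independent of $\xi$. By
Lemma \ref{lem:flux}, $\eta\cdot J$ is definite on the null space of
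$\xi\cdot J$. Then $(\xi\pm\varepsilon\eta)\cdot J$ is definite for small
$\varepsilon>0$ and one of the signs, contrary to \eqref{eq:nodef}.

The matrix $\xi\cdot\nabla A(k_0)$ is real and symmetric. By
\eqref{eq:flux}, its compression $L_\xi$ to $\ker A(k_0)$ represents the
form $\xi\cdot J$. So $\|L_\xi^{-1}\|=O(1/|\xi|)$ by homogeneity. With
respect to this kernel and its orthogonal complement,
\[
A(k_0+\xi)=\begin{pmatrix}L_\xi+O(|\xi|^2)&O(|\xi|)\\
O(|\xi|)&A'+O(|\xi|)\end{pmatrix},
\]
with $A'$ invertible. The Schur complement of the lower right block is
$L_\xi+O(|\xi|^2)$. Hence $\|A(k_0+\xi)^{-1}\|=O(1/|\xi|)$, as required.

Finally, in all cases $P$ is real and has no zero on the connected set
$\{k\ne k_0\}$. It is the square of a real Pfaffian at the other three real
points, so it is positive on that set.
\end{proof}

\end{document}
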